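\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hess}{Hess}

\title[A short proof of stability of non-proper functions]
{A short proof of Hayano's theorem on stability of non-proper functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of a theorem of Hayano: a Morse function which is end-trivial at each critical value is stable, and the strongly stable Morse functions are exactly the quasi-proper ones.
After normalizing a perturbed function near its critical points and correcting its critical values, we obtain the remaining diffeomorphism of the source from a single formula, which slides each point along a trajectory of a fixed vector field.
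\end{abstract}

\maketitle

\section{Introduction}

A smooth mapping is called \emph{stable} when every nearby mapping, in the sense of the Whitney $C^\infty$-topology, can be brought back to it by diffeomorphisms of the source and the target.
It is called \emph{strongly stable} when these diffeomorphisms can be selected continuously.

For proper mappings, Mather \cite{MatherII,MatherV} proved that both properties are equivalent to infinitesimal stability.
Without properness, behavior at infinity has to be taken into account.
Dimca \cite{Dimca} determined the stable functions on the real line, and du Plessis and Vosegaard \cite{duPlessisVosegaard} characterized the mappings which are both strongly and infinitesimally stable.
Functions on arbitrary manifolds were then treated by Hayano \cite{Hayano}.
Our aim is to prove his main theorem by a short and elementary argument.

The statement requires some terminology.
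Let $f:N\to\R$ be a smooth function, $\Sigma(f)$ its set of critical points, and $\Delta(f)=f(\Sigma(f))$.
We call $f$ a \emph{Morse function} if its critical points are non-degenerate and have pairwise distinct values.
We call $f$ \emph{end-trivial at $y\in\R$} if, for some open neighborhood $W$ of $y$ and some open set $V\subset N$ with compact complement,
\begin{enumerate}
\item every point of $f^{-1}(y)\cap V$ is regular, and
\item some diffeomorphism $\Phi:(f^{-1}(y)\cap V)\times W\to f^{-1}(W)\cap V$ satisfies $f(\Phi(z,t))=t$.
\end{enumerate}
The set of such values $y$ is written $\tau(f)$.
Finally, $f$ is \emph{quasi-proper} if $f:f^{-1}(W)\to W$ is proper for some neighborhood $W$ of $\Delta(f)$.

\begin{theorem}[{Hayano \cite[Theorem 1.1]{Hayano}}]\label{T:main}
The following hold for every Morse function $f$ on a manifold $N$ without boundary.
\begin{enumerate}
\item If $\Delta(f)\subset\tau(f)$, then $f$ is stable.
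\item Strong stability of $f$ is equivalent to quasi-properness of $f$.
\end{enumerate}
\end{theorem}

\noindent
Two comments on the proof are in order.
The first concerns what is gained over \cite{Hayano}, which contains the only earlier proof known to us.
There a perturbation $g$ is deformed to $f$ in four stages, each of which has to preserve closeness to $f$.
This is delicate, because the diffeomorphism $\psi$ of $\R$ which corrects the critical values can make $\psi\circ g$ far from $f$.
The argument uses a lemma for shrinking trivializations, a specially adapted atlas, a theorem of du Plessis and Wall \cite[Theorem 3.6.1]{duPlessisWall}, and Mather's machinery of modules and time-dependent flows parametrized by a function space.
We need none of these.
Our observation is that $\psi\circ g$ does not have to be close to $f$.
It is enough that the two functions agree near the critical points and increase through \emph{the same interval} along each trajectory of one fixed vector field, and this can be checked by taking a limit at each end of the trajectory.

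The second comment concerns what is borrowed.
The form of $\psi$ is that of \cite{Dimca,Hayano}.
Using the trivializations only farther and farther out in $N$, and locating a perturbed critical point by a contraction, are also devices found in \cite{Hayano}.
The square root in the appendix comes from Palais' proof of the Morse lemma \cite{Palais}, and moving points along a normalized gradient field is classical in Morse theory \cite[\S 3]{Milnor}.
Necessity of quasi-properness in (2) is due to du Plessis and Vosegaard \cite{duPlessisVosegaard}.
We include a proof of it for completeness and claim no novelty for that part.

Section~\ref{Se:preliminaries} lists the general properties of the Whitney topology that we use.
Theorem~\ref{T:main} is proved in Section~\ref{Se:proof}, with one local computation placed in the appendix.
In Section~\ref{Se:application} we apply the argument to functions satisfying the Malgrange condition.

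\section{Preliminaries}\label{Se:preliminaries}

All manifolds are smooth, second countable and without boundary.
We write $C^\infty(N,P)$ for the space of smooth mappings, $C^\infty(N)$ for $C^\infty(N,\R)$, and $\Diff(N)$ for the group of diffeomorphisms.
The derivative of a function $g$ along a vector field $v$ is written $vg$, and $B(s)=\{x\in\R^n \mid |x|<s\}$.

\subsection{Whitney topology}

Mapping spaces carry the Whitney $C^\infty$-topology.
A basis consists of the sets $\{h\mid j^kh(N)\subset O\}$, where $k<\infty$ and $O$ is open in the jet space $J^k(N,P)$.
For $h\in C^\infty(N)$, let $\norm{h}_{k,x}$ be the length of $j^kh(x)$ in a fixed fiber metric on $J^k(N,\R)\to N$, and let $\norm{h}_{k,X}=\sup_{x\in X}\norm{h}_{k,x}$.
On a closed coordinate ball this is equivalent to the usual $C^k$-norm.
We use three standard facts.
See \cite[Ch.~II, \S 3]{GG} for (W1) and (W3), and \cite[\S 2]{MatherII} for (W2).

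\begin{enumerate}[(W1)]
\item
The sets $\{h\mid \norm{h-g}_{k,x}<\varepsilon(x)\text{ for all }x\}$, with $k<\infty$ and $\varepsilon$ positive and continuous, form a neighborhood basis of $g\in C^\infty(N)$.
In particular, for a fixed $k$, a locally finite family of compact sets $X_i$ and numbers $\varepsilon_i>0$, the conditions $\norm{h-g}_{k,X_i}<\varepsilon_i$ together define a neighborhood of $g$.

\item
$\Diff(N)$ is a topological group, and composition $C^\infty(N)\times\Diff(N)\to C^\infty(N)$ is continuous.
For a fixed smooth mapping $F:P\to Q$, the mapping $h\mapsto F\circ h$ from $C^\infty(N,P)$ to $C^\infty(N,Q)$ is continuous.

\item
If a sequence $h_m$ converges to $h$ in $C^\infty(N,P)$, then $h_m=h$ outside a compact set for all large $m$.
\end{enumerate}

\subsection{Stability of functions}

A function $f\in C^\infty(N)$ is \emph{stable} if to each $g$ in some neighborhood of $f$ one can assign $\Theta(g)\in\Diff(N)$ and $\theta(g)\in\Diff(\R)$ with
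\[
\theta(g)\circ g\circ\Theta(g)=f,
\]
and \emph{strongly stable} if this can be done with $\Theta$ and $\theta$ continuous.
Passing to $\Theta(g)\circ\Theta(f)^{-1}$ and $\theta(f)^{-1}\circ\theta(g)$, we may always assume that $\Theta(f)$ and $\theta(f)$ are the identities.

\section{Stability of Morse functions}\label{Se:proof}

In this section we construct a vector field from the hypothesis at infinity, reduce the two sufficiency statements of Theorem~\ref{T:main} to three claims, and prove the claims.
Necessity of quasi-properness comes last.

Let $f:N\to\R$ be a Morse function, $\Sigma=\Sigma(f)$ and $\Delta=\Delta(f)$.
As $\Sigma$ is closed and discrete, we can write $\Sigma=\{x_i\}_{i\in\mathcal I}$ with $\mathcal I\subset\{1,2,\ldots\}$.
Put $y_i=f(x_i)$, and fix a proper continuous function $r:N\to[1,\infty)$.

Suppose that $v$ is a vector field on $N\setminus\Sigma$ with $vf=1$.
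By a \emph{trajectory} we mean a maximal integral curve $\gamma:(a,b)\to N\setminus\Sigma$ of $v$, parametrized so that $f(\gamma(t))=t$.
An endpoint $e\in\{a,b\}$ is called an \emph{escaping value} of $v$ if $r(\gamma(t))\to\infty$ as $t\to e$.

\begin{lemma}\label{T:vector field}
If $\Delta\subset\tau(f)$, there are pairwise disjoint intervals $I_i=[y_i-4\nu_i,y_i+4\nu_i]$, with $\nu_i>0$, and a vector field $v$ on $N\setminus\Sigma$ with $vf=1$ which has no escaping value in $\bigcup_i\Int(I_i)$.
\end{lemma}

\begin{proof}
Let $W_i$, $V_i$ and $\Phi_i$ be given by end-triviality at $y_i$.
On $O_i=f^{-1}(W_i)\cap V_i$, the field $v_i=(\Phi_i)_*(\partial/\partial t)$ satisfies $v_if=1$.
The critical points in $f^{-1}(W_i)$ therefore lie in the compact set $N\setminus V_i$, and are finite in number.
So $y_i$ is isolated in $\Delta$.
We choose $I_i\subset W_i$ with radius less than half the distance from $y_i$ to $\Delta\setminus\{y_i\}$, which makes the intervals disjoint.

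Choose $r_i\geq i$ so large that $E_i=f^{-1}(I_i)\cap\{r\geq r_i\}$ lies in $O_i$.
The sets $E_i$ are closed and disjoint, and form a locally finite family.
Hence $N\setminus\Sigma$ is covered by the open sets
\[
(N\setminus\Sigma)\setminus\bigcup_jE_j\qquad\text{and}\qquad O_i\setminus\bigcup_{j\neq i}E_j\quad(i\in\mathcal I).
\]
Take $\nabla f/|\nabla f|^2$ (for any Riemannian metric) on the first set and $v_i$ on the others, and combine them by a partition of unity.
The resulting field $v$ satisfies $vf=1$, and $v=v_i$ on $E_i$.

Suppose that a trajectory $\gamma$ has an escaping value $e\in\Int(I_i)$.
For $t$ near $e$ we have $\gamma(t)\in E_i$, and thus $\gamma(t)=\Phi_i(z,t)$ with $z$ independent of $t$.
Then $\gamma(t)$ converges to $\Phi_i(z,e)$, which contradicts $r(\gamma(t))\to\infty$.
\end{proof}

Until the end of the proof of Claim~3, we assume that $\Delta\subset\tau(f)$ and fix $I_i$ and $v$ as in the lemma.
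This covers the quasi-proper case.
Indeed, in that case $y_i$ has a compact neighborhood with compact preimage, and end-triviality holds vacuously with $V$ the complement of this preimage.
When $f$ is quasi-proper, we also shrink the $I_i$ so that each $f^{-1}(I_i)$ is compact.

By the Morse lemma and a rescaling, $x_i$ has a compact neighborhood $D_i$, identified by a chart with the closure of $B(3)$, on which
\[
f(x)=y_i+\langle A_ix,x\rangle
\]
for an invertible symmetric matrix $A_i$.
We take the $D_i$ so small that they form a locally finite family and $|f-y_i|<\nu_i$ on $D_i$.
In particular they are disjoint.
Let $U_i\subset D_i$ correspond to $B(1)$, and put
\[
U=\bigcup_iU_i,\qquad \mathcal V=\{g\in C^\infty(N)\mid g-f\text{ is constant on each }U_i\}.
\]

\medskip
\noindent
{\bf Claim 1.}
On a neighborhood $\mathcal U_1$ of $f$ in $C^\infty(N)$ there is a continuous mapping $g\mapsto\Psi^1_g\in\Diff(N)$ with $\Psi^1_f=\id$ and $g\circ(\Psi^1_g)^{-1}\in\mathcal V$.

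\medskip
\noindent
{\bf Claim 2.}
For each $g$ in a neighborhood $\mathcal U_2$ of $f$ in $\mathcal V$ there are $\psi_g\in\Diff(\R)$ and $\Psi^2_g\in\Diff(N)$ with $\psi_g\circ g=f\circ\Psi^2_g$.

\medskip
\noindent
{\bf Claim 3.}
If $f$ is quasi-proper, the diffeomorphisms $\psi_g$ and $\Psi^2_g$ constructed for Claim~2 depend continuously on $g\in\mathcal U_2$.

\medskip
\noindent
These claims give (1) of Theorem~\ref{T:main} and sufficiency of quasi-properness in (2).
Indeed, by (W2) the function $\bar g=g\circ(\Psi^1_g)^{-1}$ depends continuously on $g$, and $\bar f=f$.
So for $g$ near $f$ we have $\bar g\in\mathcal U_2$ and
\[
\psi_{\bar g}\circ g\circ(\Psi^2_{\bar g}\circ\Psi^1_g)^{-1}=f .
\]
If $f$ is quasi-proper, both diffeomorphisms are continuous in $g$ by Claim~3 and (W2).

\subsection*{Proof of Claim 1}

Let $\mathcal U_1$ consist of the functions $g$ such that, for every $i$, Lemma~\ref{T:Morse} applies to $(g-y_i)|_{D_i}$ with $A=A_i$.
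This is a neighborhood of $f$ by (W1).
Define $\Psi^1_g$ to be the diffeomorphism given by that lemma on each $D_i$, and the identity elsewhere.
Only continuity remains to be checked.
Let $O\subset J^k(N,N)$, with $k\geq1$, be an open set containing $j^k\Psi^1_g(N)$.
By Lemma~\ref{T:Morse} and compactness of $D_i$, there is $\varepsilon_i>0$ such that $j^k\Psi^1_h(D_i)\subset O$ whenever $h\in\mathcal U_1$ and $\norm{h-g}_{k+2,D_i}<\varepsilon_i$.
By (W1) these conditions define a neighborhood of $g$ in $\mathcal U_1$, and $j^k\Psi^1_h(N)\subset O$ for all $h$ in it.
\qed

\subsection*{Proof of Claim 2}

Take smooth functions $\rho_i:\R\to[0,1]$ with $\rho_i(y)=1$ for $|y-y_i|\leq2\nu_i$ and $\rho_i(y)=0$ for $|y-y_i|\geq3\nu_i$.
Choose $0<\delta_i<\nu_i$ so that
\begin{equation}\label{Eq:delta}
\delta_i\sup|\rho_i^{(k)}|\leq2^{-i-1}\qquad(0\leq k\leq i).
\end{equation}
Let $\mathcal U_2$ be the set of $g\in\mathcal V$ such that
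\begin{enumerate}[(a)]
\item $|g(x_i)-y_i|<\delta_i$ for all $i$,
\item $|g-f|<1/r$ on $N$,
\item $vg>0$ on $N\setminus U$.
\end{enumerate}
These are open conditions on the $1$-jet of $g$, and $f$ satisfies them, so $\mathcal U_2$ is a neighborhood of $f$ in $\mathcal V$.
For $g\in\mathcal U_2$ we put
\[
\psi_g=\id-\sum_i(g(x_i)-y_i)\rho_i,\qquad u_g=\psi_g\circ g.
\]
By (a) and \eqref{Eq:delta}, the series and each of its termwise derivatives converge uniformly, and both $|\psi_g-\id|$ and $|\psi_g'-1|$ are at most $1/2$.
Thus $\psi_g$ is an increasing diffeomorphism of $\R$.
It fixes every point outside $\bigcup_i\Int(I_i)$, and so it fixes every finite escaping value.

On $U_i$ we have $g=f+g(x_i)-y_i$ and $|g-y_i|<2\nu_i$, and hence $u_g=f$.
Together with (b) and (c), this gives
\begin{equation}\label{Eq:u}
u_g=f\ \text{ on }U,\qquad |u_g-f|<2\ \text{ on }N,\qquad vu_g>0\ \text{ on }N\setminus\Sigma.
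\end{equation}

We now show that \emph{for every trajectory $\gamma:(a,b)\to N\setminus\Sigma$, the function $u_g\circ\gamma$ is a diffeomorphism of $(a,b)$ onto itself}.
Its derivative is positive, so it has a limit in $[-\infty,\infty]$ at each endpoint $e\in\{a,b\}$.
We have to see that this limit is $e$.
\begin{itemize}
\item
If $e$ is infinite, this follows from $|u_g(\gamma(t))-t|<2$.

\item
If $\gamma(t)\in U$ for some values of $t$ arbitrarily close to $e$, it follows because $u_g(\gamma(t))=t$ for these values.

\item
Otherwise $e$ is finite and $\gamma(t)\notin U$ for all $t$ near $e$.
At a finite endpoint, a maximal integral curve eventually leaves each compact subset of $N\setminus\Sigma$ for good.
Applying this to the sets $\{r\leq m\}\setminus U$, we see that $r(\gamma(t))\to\infty$, so $e$ is an escaping value.
Now (b) gives $g(\gamma(t))\to e$, and therefore $u_g(\gamma(t))\to\psi_g(e)=e$.
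\end{itemize}

Since the trajectories partition $N\setminus\Sigma$, we obtain a bijection $\Psi^2_g$ of $N$ by fixing $\Sigma$ and sending $\gamma(t)$ to $\gamma(u_g(\gamma(t)))$.
It satisfies $f\circ\Psi^2_g=u_g=\psi_g\circ g$, and it is the identity on $U$.
In terms of the maximal flow $\phi$ of $v$,
\begin{equation}\label{Eq:slide}
\Psi^2_g(x)=\phi\bigl(x,\,u_g(x)-f(x)\bigr)\qquad(x\in N\setminus\Sigma),
\end{equation}
so $\Psi^2_g$ is smooth.
Its inverse is the identity on $U$, and sends $x\in N\setminus\Sigma$ to $\phi(x,s)$, where $s$ is the unique solution of $u_g(\phi(x,s))=f(x)$.
As $vu_g>0$, the implicit function theorem shows that $s$ is smooth in $x$.
Hence $\Psi^2_g$ is a diffeomorphism.
\qed

\subsection*{Proof of Claim 3}

The set $C_i=f^{-1}(I_i)\cup\{r\leq1/\nu_i\}$ is now compact.
By (b), every $h\in\mathcal U_2$ satisfies $|h-y_i|>3\nu_i$ outside $C_i$, so $\rho_i\circ h$ is supported in $C_i$.

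We first show that $g\mapsto u_g$ is continuous.
Fix $g\in\mathcal U_2$, an integer $k\geq0$ and a positive continuous function $\varepsilon$ on $N$.
For $h\in\mathcal U_2$,
\[
u_h-u_g=(\psi_g\circ h-\psi_g\circ g)+\sum_i\bigl(g(x_i)-h(x_i)\bigr)\,\rho_i\circ h,
\]
and by \eqref{Eq:delta} the series may be differentiated termwise.
By (W2), the first term has $\norm{\cdot}_{k,x}<\varepsilon(x)/2$ for all $x$ when $h$ is near $g$.
By the chain rule and compactness of $C_i$, there are constants $m_i>0$ such that
\[
\norm{\rho_i\circ h}_{k,x}\leq m_i\,\varepsilon(x)\quad\text{for all $x\in N$ and all $h\in\mathcal U_2$ with }\norm{h-g}_{k,N}\leq1 .
\]
If such an $h$ also satisfies $|h(x_i)-g(x_i)|<2^{-i-1}/m_i$ for all $i$, then the series has $\norm{\cdot}_{k,x}\leq\varepsilon(x)/2$.
By (W1) all these conditions hold on a neighborhood of $g$, which proves continuity of $g\mapsto u_g$.
Each $\rho_i$ has compact support, so the same estimate applied on $\R$ to $\psi_h-\psi_g=\sum_i(g(x_i)-h(x_i))\rho_i$ proves continuity of $g\mapsto\psi_g$.

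Finally, take a smooth function $\lambda$ on $N$ which is $0$ near $\Sigma$ and $1$ outside $U$.
Put $F(x,s)=\phi(x,\lambda(x)s)$ wherever this is defined, and $F(x,s)=x$ for $x\in\Sigma$.
Then $F$ is a smooth mapping on an open set $\Omega\subset N\times\R$, and it does not depend on $g$.
Since $\lambda\cdot(u_g-f)=u_g-f$ by \eqref{Eq:u}, formula \eqref{Eq:slide} says that
\[
\Psi^2_g=F\circ(\id,\,u_g-f).
\]
The graph $(\id,u_g-f)\in C^\infty(N,\Omega)$ is continuous in $g$, and by (W2) so is $\Psi^2_g$.
\qed

\subsection*{Necessity of quasi-properness}

Let $f$ be a strongly stable Morse function, with $\Theta(f)$ and $\theta(f)$ the identities, and suppose that $f$ is not quasi-proper.
If every critical value had a compact neighborhood with compact preimage, $f$ would be proper over the union of the interiors of these neighborhoods.
So there are an index $i$ and points $z_l\in N$ with $r(z_l)\to\infty$ and $f(z_l)\to y_i$.

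Take a smooth function $\beta$ equal to $1$ near $x_i$, whose support is compact and contains no other point of $\Sigma$.
The functions $g_m=f+\beta/m$ converge to $f$.
Since $df$ does not vanish on the compact support of $d\beta$, we have $\Sigma(g_m)=\Sigma$ for large $m$, and then $y_i\notin\Delta(g_m)$.
By (W3), we can fix such an $m$ for which $\Theta(g_m)$ is the identity outside a compact set.
Evaluating $\theta(g_m)\circ g_m\circ\Theta(g_m)=f$ at $z_l$ gives $\theta(g_m)(f(z_l))=f(z_l)$ for large $l$, and in the limit $\theta(g_m)(y_i)=y_i$.
But $\theta(g_m)^{-1}$ carries $\Delta$ onto $\Delta(g_m)$, so $y_i\in\Delta(g_m)$.
This contradiction finishes the proof of Theorem~\ref{T:main}.
\qed

\section{An application}\label{Se:application}

End-triviality entered the proof of stability only through the conclusion of Lemma~\ref{T:vector field}, and this conclusion can sometimes be verified directly.
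A smooth function $f$ on $\R^n$ satisfies the \emph{Malgrange condition} at $y$ if, for some $c>0$, we have $|x|\,|\nabla f(x)|\geq c$ whenever $|x|$ is large and $f(x)$ is near $y$.
The following is stated for Nash functions in \cite[\S 4]{Hayano}.
The estimate used to prove it is the usual one for this condition.

\begin{corollary}
If a Morse function $f:\R^n\to\R$ satisfies the Malgrange condition at each of its critical values, then it is stable.
\end{corollary}

\begin{proof}
The critical points with values near $y_i$ form a bounded, hence finite, set.
So we can choose disjoint intervals $I_i$ and constants $c_i>0$ such that $v=\nabla f/|\nabla f|^2$ satisfies $|v(x)|\leq|x|/c_i$ for all $x\in f^{-1}(I_i)$ with $|x|$ large.
In this region $\log|\gamma(t)|$ has bounded derivative for any trajectory $\gamma$, so it cannot tend to infinity as $t$ tends to a point of $\Int(I_i)$.
Thus the conclusion of Lemma~\ref{T:vector field} holds, and Claims~1 and~2 apply.
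\end{proof}

\appendix

\section{The Morse lemma for nearby functions}

Let $D\subset\R^n$ be the closure of $B(3)$, and let $q(x)=\langle Ax,x\rangle$, where $A$ is symmetric and invertible.
We follow Palais' proof of the Morse lemma \cite{Palais}, keeping track of the dependence on the function.

\begin{lemma}\label{T:Morse}
To each smooth function $g:D\to\R$ sufficiently $C^3$-close to $q$ one can assign a diffeomorphism $\sigma_g$ of $D$, equal to the identity near $\partial D$, so that
\begin{enumerate}
\item $\sigma_q=\id$, and $g\circ\sigma_g^{-1}-q$ is constant on $B(1)$;
\item for every $k\geq1$, the mapping $g\mapsto\sigma_g$ is continuous from the $C^{k+2}$-norm to the $C^k$-norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T_g(x)=x-\frac12A^{-1}\nabla g(x)$, so that $T_q=0$.
For $g$ close to $q$ in $C^2$, $T_g$ maps $D$ into itself with Lipschitz constant at most $1/2$.
Its fixed point $p=p_g$ is a critical point of $g$, and $|p_g-p_h|\leq2\sup_D|T_g-T_h|$.
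Taylor's formula at $p$ reads
\[
g(x)-g(p)=\langle H_g(x)(x-p),x-p\rangle,\qquad H_g(x)=\int_0^1(1-s)\Hess g\bigl(p+s(x-p)\bigr)\,ds .
\]
Here $H_q=A$, so for $g$ close to $q$ in $C^2$ the matrix $X=A^{-1}H_g(x)$ is within $1/2$ of the identity in operator norm, for all $x\in D$.
Let $R=R_g(x)$ be its square root given by the binomial series, which is a smooth function of $X$.
Symmetry of $A$ and $H_g(x)$ gives $X^{\top}A=AX$.
Hence $R^{\top}A=AR$, and $R^{\top}AR=AR^2=H_g(x)$.
The mapping $\mu_g(x)=R_g(x)(x-p)$ therefore satisfies
\[
q\circ\mu_g=g-g(p),\qquad\mu_q=\id .
\]
Differentiate $H_g$ under the integral sign, and use continuity of $p_g$ and uniform continuity of the derivatives of $g$ on $D$.
This shows that $g\mapsto H_g$, and with it $g\mapsto\mu_g$, is continuous from the $C^{k+2}$-norm to the $C^k$-norm.

Fix a smooth function $\chi$ equal to $1$ on $B(2)$ and with compact support in $B(3)$, and put
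\[
\sigma_g=\id+\chi\cdot(\mu_g-\id):\R^n\to\R^n.
\]
Then $\sigma_q=\id$ and (2) holds.
By the case $k=1$, the mapping $\sigma_g-\id$ and its derivative have norm at most $1/2$ everywhere when $g$ is close to $q$ in $C^3$.
By the contraction principle and the inverse function theorem, $\sigma_g$ is then a diffeomorphism of $\R^n$.
It is the identity outside the support of $\chi$, so it preserves $D$.
Moreover $\sigma_g^{-1}(B(1))$ lies in $B(2)$, where $\sigma_g=\mu_g$.
Thus $g\circ\sigma_g^{-1}=q+g(p)$ on $B(1)$.
\end{proof}

\end{document}
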